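\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Lsf}{{\mathsf L}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Ssf}{{\mathsf S}}
\newcommand{\Usf}{{\mathsf U}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\xv}{{\mathbf x}}
\newcommand{\pv}{{\mathbf p}}
\newcommand{\FF}{{\mathbb F}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Capacity Region of Secure Aggregation with Uncoded Groupwise Keys}
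\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In information theoretic secure aggregation, a server collects two rounds of messages from $\Ksf$ users, of whom at least $\Usf$ survive. It must learn the sum of the inputs of the first-round survivors and nothing more. Wan, Sun, Ji, Mi, and Caire determined the optimal rates of the two rounds under uncoded groupwise keys, i.e., when every group of $\Ssf$ users holds its own independent key. Their achievability proof uses interference alignment with random coefficients over a large field, and verifies decodability through the Schwartz--Zippel lemma and a combinatorial assignment problem. This paper gives a short, self-contained proof of the same theorem for all parameters. Each input is written as a multivariate polynomial, each user is assigned a hyperplane, and each key is multiplied by the equations of the hyperplanes of the users who do not hold it. Restriction to a user's hyperplane then removes all the keys unknown to that user, security follows from Lagrange interpolation, and decodability follows by counting the roots of one univariate polynomial. The resulting scheme is in closed form and works over every finite field with more than $\Ksf$ elements, hence over every finite field after grouping symbols.
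\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background on secure aggregation}
A federated learning server needs the sum of the model updates computed by its users, while an individual update may disclose private training data. Secure aggregation~\cite{bonawitz} hides the individual updates behind keys that the users have shared beforehand. The difficulty is that users may drop out without notice, leaving masks that no longer cancel in the sum. A second round of communication allows the remaining users to remove these masks.

\subsection{Information theoretic secure aggregation}
Zhao and Sun~\cite{zhaosun} asked for the smallest per-user rates $\Rsf_1$ and $\Rsf_2$ of the two rounds, when at least $\Usf$ out of $\Ksf$ users survive. With arbitrarily correlated keys, they showed that the answer is $(\Rsf_1,\Rsf_2)=(1,1/\Usf)$; see also~\cite{lightsecagg}. Wan \emph{et al.}~\cite{wan2022} restricted the keys to be uncoded and groupwise, meaning that they are independent and that each belongs to one group of $\Ssf$ users. They proved that the pair $(1,1/\Usf)$ remains achievable exactly when $\Ssf>\Ksf-\Usf$. The capacity region for every $\Ssf$ was then found by Wan, Sun, Ji, Mi, and Caire~\cite{wan2023}.

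Most of the work in~\cite{wan2023} lies in the achievability proof. Some coefficient vectors are drawn at random and the others are defined as alternating sums. A case analysis of signs yields an identity among these vectors, from which the rank of the interference at each user is computed. The second-round messages are random combinations of null vectors of this interference. Finally, the decoding determinants are shown to be nonzero by the Schwartz--Zippel lemma, for which a special realization is constructed by solving a problem on colored balls and urns.

To our knowledge, no other proof of the full theorem has appeared. Later works study groupwise keys in decentralized aggregation~\cite{li2025}, hierarchical aggregation~\cite{lu2026}, and gradient coding~\cite{you2026}; the last two also rely on generic coefficients over large fields. An explicit scheme over a field of linear size is given in~\cite{yi2026}, for a different formulation in which the key distribution is part of the design.

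\subsection{Main Contribution}
We give a simpler proof of the theorem of~\cite{wan2023}.
\begin{itemize}
\item We replace the achievability proof by an explicit polynomial scheme, analyzed through three elementary interpolation lemmas. The sign identity, the computation of ranks and null spaces, the random choices, the Schwartz--Zippel lemma, and the urn problem are all avoided.
\item As a by-product, a field with more than $\Ksf$ elements is enough, for all $\Usf$ and all $\Ssf\geq 2$.
\item We include the whole converse, so that no earlier result on secure aggregation is assumed. This part is a condensed form of the arguments in~\cite{zhaosun,wan2023}, and we claim no new idea in it.
\end{itemize}

The scheme borrows several ideas. Giving each user a private mask and revealing only the sum of the surviving masks goes back to~\cite{zhaosun,lightsecagg}. The division of a key into one sub-key per group member, and the key-only symbols in the first round, are as in~\cite{wan2022,wan2023}. Multiplying a key by a polynomial that vanishes at the users outside its group is the share conversion of Cramer, Damg{\aa}rd, and Ishai~\cite{cdi}. We use hyperplanes in place of their points, and the resulting products are the Lagrange polynomials of Chung and Yao~\cite{chungyao}. Layer-by-layer decoding from restrictions of multilinear forms appears in regenerating codes~\cite{rsk,dlw}, and evaluation along geometric progressions appears in folded Reed--Solomon codes~\cite{gr}. What we add is the polynomial formulation of the present problem, together with the second-round map~\eqref{eq:phi} and its analysis.

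\subsection{Paper Organization}
Section~\ref{sec:system} recalls the model and Section~\ref{sec:main} states the theorem. The converse occupies Section~\ref{sec:converse} and the scheme occupies Section~\ref{sec:ach}. Section~\ref{sec:conclusion} contains closing comments, and the Appendices prove the three lemmas.

\subsection{Notation Convention}
System parameters are set in sans-serif type. We write $[a:b]=\{a,\ldots,b\}$ and $[n]=[1:n]$, and $\binom{\Ic}{s}$ for the family of $s$-element subsets of $\Ic$. The integer $\binom{n}{s}$ is $0$ if $n<s$. A \emph{form} is a homogeneous polynomial (possibly zero), and $\deg_z$ is the degree in the variable $z$. Logarithms are taken to base $\qsf$.

\section{System Model}
\label{sec:system}
We use the $(\Ksf,\Usf,\Ssf)$ model of~\cite{wan2022,wan2023}, where $\Usf\in[\Ksf-1]$ and $\Ssf\in[\Ksf]$. Fix a prime power $\qsf$. User $k\in[\Ksf]$ has an input $W_k$ that is uniform on $\FF_{\qsf}^{\Lsf}$. Every group $\Vc\in\binom{[\Ksf]}{\Ssf}$ has a key $Z_{\Vc}$ of unrestricted size, and user $k$ knows $Z_k=(Z_{\Vc}:\Vc\ni k)$. The inputs $W_k$ and the keys $Z_{\Vc}$ are mutually independent. Throughout the paper, $\Vc$ denotes a member of $\binom{[\Ksf]}{\Ssf}$.

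{\it First round.}
User $k$ sends $X_k$, a function of $(W_k,Z_k)$. The messages of a set $\Uc_1\subseteq[\Ksf]$ with $|\Uc_1|\geq\Usf$ arrive. We write $X_{[\Ksf]}=(X_1,\ldots,X_{\Ksf})$.

{\it Second round.}
The server announces $\Uc_1$, and each user $k\in\Uc_1$ sends $Y_k^{\Uc_1}$, a function of $(W_k,Z_k)$ that may depend on $\Uc_1$. The messages of a set $\Uc_2\subseteq\Uc_1$ with $|\Uc_2|\geq\Usf$ arrive.

{\it Decoding.}
For all such $\Uc_1$ and $\Uc_2$, we require
\begin{align}
H\Big(\sum_{k\in\Uc_1}W_k \,\Big|\, (X_k:k\in\Uc_1),(Y_k^{\Uc_1}:k\in\Uc_2)\Big)=0. \label{eq:dec}
\end{align}

{\it Security.}
Even if all the missing messages reach the server later, nothing beyond the sum may leak. That is, for all such $\Uc_1$,
\begin{align}
I\Big(W_1,\ldots,W_{\Ksf};\,X_{[\Ksf]},(Y_k^{\Uc_1}:k\in\Uc_1)\,\Big|\,\sum_{k\in\Uc_1}W_k\Big)=0. \label{eq:sec}
\end{align}

{\it Objective.}
The pair $(\Rsf_1,\Rsf_2)$ is achievable if, for some input length $\Lsf$, there are keys and messages satisfying~\eqref{eq:dec} and~\eqref{eq:sec} with $H(X_k)\leq\Rsf_1\Lsf$ and $H(Y_k^{\Uc_1})\leq\Rsf_2\Lsf$ for all $k$ and $\Uc_1$. The capacity region $\Rc^{\star}$ is the closure of the set of achievable pairs.

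\section{Main Result}
\label{sec:main}
Define
\begin{align}
\Nsf:=\binom{\Ksf-1}{\Ssf-1},\qquad \Msf:=\binom{\Ksf-1}{\Ssf-1}-\binom{\Ksf-1-\Usf}{\Ssf-1}.
\end{align}
Each user belongs to $\Nsf$ groups, of which exactly $\Msf$ meet a given set of $\Usf$ other users. Note that $\Msf=0$ if and only if $\Ssf=1$.

\begin{thm}[\cite{wan2023}]
\label{thm:main}
If $\Ssf=1$, no scheme satisfies both~\eqref{eq:dec} and~\eqref{eq:sec}. If $\Ssf\geq2$, then
\begin{align}
\Rc^{\star}=\left\{(\Rsf_1,\Rsf_2):\ \Rsf_1\geq\frac{\Nsf}{\Msf},\ \Rsf_2\geq\frac{1}{\Usf}\right\}.
\end{align}
\end{thm}

Sections~\ref{sec:converse} and~\ref{sec:ach} prove the two directions. We point out three features of the new scheme.
\begin{itemize}
\item It attains the corner point $(\Nsf/\Msf,1/\Usf)$ exactly, with $\Lsf=\nu\Usf\Msf$ for any integer $\nu$ such that $\qsf^{\nu}>\Ksf$.
\item The same formulas cover the regimes $\Ssf\leq\Ksf-\Usf$ and $\Ssf>\Ksf-\Usf$.
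\item Every key has $\Ssf\Lsf/\Msf$ symbols, as in~\cite{wan2023}, so the simplification costs no additional key material.
\end{itemize}

\section{Converse Proof of Theorem~\ref{thm:main}}
\label{sec:converse}
Fix $\Uc\in\binom{[2:\Ksf]}{\Usf}$ and let $\Sigma=\sum_{k\in\Uc}W_k$. Let $T$ be either $W_1$ or $W_1+\Sigma$. In both cases $T$ is a function of the inputs that is independent of $\Sigma$. Hence~\eqref{eq:sec}, applied with $\Uc$ as the set of first-round survivors, gives
\begin{align}
I(T;X_{[\Ksf]})\leq I(T;\Sigma)+I(T;X_{[\Ksf]}|\Sigma)=0. \label{eq:blind}
\end{align}
We combine this with~\eqref{eq:dec} for $\Uc_1=\{1\}\cup\Uc$ and $\Uc_2=\Uc$.

{\it Second-round rate.}
The server decodes $W_1+\Sigma$, so
\begin{align}
\Lsf=H(W_1+\Sigma\,|\,X_{[\Ksf]})\leq\sum_{k\in\Uc}H(Y_k^{\Uc_1})\leq\Usf\Rsf_2\Lsf.
\end{align}

{\it First-round rate.}
Let $\Vc_1,\ldots,\Vc_{\Nsf}$ be the groups containing user $1$. Put $B_i=Z_{\Vc_i}$ and $B_{\Ic}=(B_i:i\in\Ic)$, and take $\Ic=\{i:\Vc_i\cap\Uc\neq\emptyset\}$, so that $|\Ic|=\Msf$. By~\eqref{eq:dec}, $W_1$ is determined by $X_1$ and $(W_k,Z_k:k\in\Uc)$. The latter tuple consists of $B_{\Ic}$ and of variables that are jointly independent of $(W_1,Z_1,X_1)$. Therefore $H(W_1|X_1,B_{\Ic})=0$, while $H(W_1|X_1)=\Lsf$ by~\eqref{eq:blind}.

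Define $c_i=I(B_i;W_1,X_1,B_{[i-1]})$, which does not depend on $\Uc$. By the chain rule and the independence of the keys and inputs,
\begin{align}
\Lsf&=I(B_{\Ic};W_1|X_1)\leq I(B_{\Ic};W_1,X_1)
=\sum_{i\in\Ic}I(B_i;W_1,X_1,B_{\Ic\cap[i-1]})\leq\sum_{i\in\Ic}c_i, \label{eq:part}\\
\sum_{i\in[\Nsf]}c_i&=I(Z_1;W_1,X_1)=I(Z_1;X_1|W_1)\leq\Rsf_1\Lsf. \label{eq:total}
\end{align}
Now average~\eqref{eq:part} over a uniformly chosen $\Uc$, as in Shearer's lemma~\cite{shearer}. By symmetry all indices $i$ are equally likely to lie in $\Ic$, and this probability is $\Msf/\Nsf$ because $|\Ic|=\Msf$. With~\eqref{eq:total} we get
\begin{align}
\Lsf\leq\frac{\Msf}{\Nsf}\,\Rsf_1\Lsf.
\end{align}
For $\Ssf=1$ this is a contradiction, since $\Msf=0$. For $\Ssf\geq2$ it says that $\Rsf_1\geq\Nsf/\Msf$.

\section{Achievability Proof of Theorem~\ref{thm:main}}
\label{sec:ach}
For ease of comparison, we start with the parameters used in~\cite[Example~1]{wan2023}. The general proof does not depend on this example.

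\begin{example}[$(\Ksf,\Usf,\Ssf)=(5,2,3)$]
Here $\Nsf=6$ and $\Msf=5$. Let $\qsf=7$ and $\Lsf=10$. Assign to user $j$ the element $\alpha_j=3^j\in\FF_7$ and the linear form $\ell_j=x_0-\alpha_jx_1-\alpha_j^2x_2$. Write each input as a quadratic form without an $x_0^2$ term,
\begin{align}
w_1x_0x_1+w_2x_1^2+w_3x_0x_2+w_4x_1x_2+w_5x_2^2, \label{eq:exinput}
\end{align}
where each $w_i$ is a polynomial of degree at most one in a further variable $t$, and so carries two symbols. Each key $Z_{\Vc}$ consists of three uniform polynomials $Z_{\Vc,k}$, $k\in\Vc$, of degree at most one in $t$.

In the first round, user $1$ sends
\begin{align*}
X_1=W_1&+Z_{\{1,2,3\},1}\ell_4\ell_5+Z_{\{1,2,4\},1}\ell_3\ell_5+Z_{\{1,2,5\},1}\ell_3\ell_4\\
&+Z_{\{1,3,4\},1}\ell_2\ell_5+Z_{\{1,3,5\},1}\ell_2\ell_4+Z_{\{1,4,5\},1}\ell_2\ell_3,
\end{align*}
which has $12$ symbols, and the other users act likewise. At a nonzero point with $\ell_2=\ell_3=0$, the only one of the six products that does not vanish is $\ell_4\ell_5$, and similarly for the others. So the products are a basis of the quadratic forms, and the mask is uniform.

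In the second round, user $j$ substitutes $x_0=\alpha_jx_1+\alpha_j^2x_2$ in the sum of the surviving masks. The keys it does not hold disappear, because they are multiplied by $\ell_j$. It sends the coefficients of $x_1^2,x_1x_2,x_2^2$ at $t=\alpha_j$, and those of $x_1^2,x_1x_2$ at $t=3\alpha_j$, for a total of $5$ symbols.

Let~\eqref{eq:exinput} now stand for the desired sum. By subtraction, the server obtains the same five values for
\begin{align*}
(\alpha_jw_1+w_2)\,x_1^2+(\alpha_j^2w_1+\alpha_jw_3+w_4)\,x_1x_2+(\alpha_j^2w_3+w_5)\,x_2^2.
\end{align*}
The first two coefficients are known at two values of $t$, hence completely. From any two users, the server thus finds $(w_1,w_2)$, then $(w_3,w_4)$, and finally $w_5$ from its two values $w_5(\alpha_j)$. The rates are $(6/5,1/2)$.
\hfill$\square$
\end{example}

We turn to arbitrary parameters with $\Ssf\geq2$. Let $\FF=\FF_{\qsf^{\nu}}$ with $\qsf^{\nu}>\Ksf$. A block of $\nu$ input symbols is regarded as one element of $\FF$, which is compatible with addition. Let $\gamma$ be a primitive element of $\FF$ and put $\alpha_j=\gamma^j$. Since $\gamma$ has order at least $\Ksf$, the elements $\alpha_1,\ldots,\alpha_{\Ksf}$ are distinct and nonzero.

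We use the variables $\xv=(x_0,\ldots,x_{\Ssf-1})$ and $t$, and the two linear spaces
\begin{align}
\Pc&=\{f\in\FF[\xv,t]:\ f\text{ is a form of degree }\Ksf-\Ssf\text{ in }\xv,\ \deg_tf<\Usf\},\\
\Wc&=\{f\in\Pc:\ \deg_{x_0}f<\Usf\}.
\end{align}
There are $\binom{\Ksf-1}{\Ssf-1}$ monomials of degree $\Ksf-\Ssf$ in $\xv$, and $\binom{\Ksf-1-\Usf}{\Ssf-1}$ of them are divisible by $x_0^{\Usf}$. Hence $\dim\Pc=\Usf\Nsf$ and $\dim\Wc=\Usf\Msf$. Take $\Lsf=\nu\Usf\Msf$, and identify each input $W_k$ with the element of $\Wc$ that has it as its list of coefficients. With user $j$ and group $\Vc$ we associate
\begin{align}
\ell_j=x_0-\sum_{s=1}^{\Ssf-1}\alpha_j^sx_s,\qquad g_{\Vc}=\prod_{j\in[\Ksf]\setminus\Vc}\ell_j.
\end{align}
The next lemma is proved in Appendix~\ref{app:basis}.

\begin{lem}
\label{lem:basis}
For every $k\in[\Ksf]$, the $\Nsf$ products $g_{\Vc}$ with $\Vc\ni k$ are a basis of the forms of degree $\Ksf-\Ssf$ in $\xv$.
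\end{lem}

{\it First round.}
The key $Z_{\Vc}$ consists of $\Ssf$ independent sub-keys $Z_{\Vc,k}$, $k\in\Vc$, each uniform over the polynomials in $\FF[t]$ of degree less than $\Usf$. User $k$ sends
\begin{align}
X_k=W_k+Q_k,\qquad\text{where } Q_k=\sum_{\Vc\ni k}Z_{\Vc,k}\,g_{\Vc}. \label{eq:X}
\end{align}
Since $X_k\in\Pc$, the rate is $\Rsf_1=\Nsf/\Msf$.

{\it Second round.}
For $f\in\Pc$, let $f|_j$ be the restriction of $f$ to the hyperplane $\ell_j=0$, obtained by substituting $x_0=\sum_{s=1}^{\Ssf-1}\alpha_j^sx_s$. It is a form of degree $\Ksf-\Ssf$ in $x_1,\ldots,x_{\Ssf-1}$. For a monomial $\mu$ of this degree in these variables, let $f_{j,\mu}(t)$ be its coefficient in $f|_j$. Define the linear map
\begin{align}
\phi_j(f)=\Big(f_{j,\mu}(\gamma^i\alpha_j):\ i\in[0:\Usf-1],\ x_1^i\text{ divides }\mu\Big). \label{eq:phi}
\end{align}
User $j\in\Uc_1$ sends
\begin{align}
Y_j^{\Uc_1}=\phi_j\Big(\sum_{k\in\Uc_1}Q_k\Big). \label{eq:Y}
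\end{align}
It is able to do so: if $j\notin\Vc$, then $\ell_j$ divides $g_{\Vc}$, so $Z_{\Vc}$ does not appear in the restriction.

The rule $(i,\mu)\mapsto x_0^i\mu/x_1^i$ is a bijection from the pairs in~\eqref{eq:phi} to the $\Msf$ monomials of degree $\Ksf-\Ssf$ in $\xv$ that are not divisible by $x_0^{\Usf}$. So $Y_j^{\Uc_1}$ consists of $\Msf$ elements of $\FF$, and $\Rsf_2=1/\Usf$.

{\it Decodability.}
Let $W=\sum_{k\in\Uc_1}W_k$, which lies in $\Wc$. By~\eqref{eq:X} and~\eqref{eq:Y},
\begin{align}
\phi_j(W)=\phi_j\Big(\sum_{k\in\Uc_1}X_k\Big)-Y_j^{\Uc_1},\qquad j\in\Uc_1. \label{eq:identity}
\end{align}
The server therefore knows $\phi_j(W)$ for all $j\in\Uc_2$. These values determine $W$, by linearity and the following lemma, which is proved in Appendix~\ref{app:inj}.

\begin{lem}
\label{lem:inj}
If $f\in\Wc$ and $\phi_j(f)=0$ for $\Usf$ different users $j$, then $f=0$.
\end{lem}

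{\it Security.}
Applying Lemma~\ref{lem:basis} to the coefficient of each power of $t$ shows that $Q_k$ is uniform on $\Pc$. The masks $Q_1,\ldots,Q_{\Ksf}$ use disjoint sets of sub-keys, so they are independent of each other and of the inputs. Consequently $X_{[\Ksf]}$ is independent of $(W_1,\ldots,W_{\Ksf})$. By~\eqref{eq:identity}, each $Y_j^{\Uc_1}$ is a function of $X_{[\Ksf]}$ and $W$. Thus the left-hand side of~\eqref{eq:sec} equals
\begin{align}
I(W_1,\ldots,W_{\Ksf};X_{[\Ksf]}\,|\,W)\leq I(W_1,\ldots,W_{\Ksf};X_{[\Ksf]})=0,
\end{align}
where the inequality holds because $W$ is a function of the inputs. This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
The products $g_{\Vc}$ play the role of the coefficient vectors in~\cite{wan2023}. The alignment property proved there is that the vectors of the keys unknown to user $j$ span only $\binom{\Ksf-2}{\Ssf-1}$ dimensions. Here this is visible from the definition: those $g_{\Vc}$ have the common factor $\ell_j$, and $\binom{\Ksf-2}{\Ssf-1}$ is the dimension of the space of forms of degree $\Ksf-\Ssf$ divisible by $\ell_j$.
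\hfill$\square$
\end{rem}

\section{Conclusions}
\label{sec:conclusion}
We have reproved the capacity theorem of~\cite{wan2023} by means of an explicit polynomial scheme. In this description the optimal first-round rate is a ratio of two monomial counts, the interference is aligned by a common factor, and the single identity~\eqref{eq:identity} serves for both decodability and security. Reducing the key size and tolerating colluding users are not addressed here.

\appendices

\section{Proof of Lemma~\ref{lem:basis}}
\label{app:basis}
We follow the argument of~\cite{chungyao}. For $\Vc\ni k$, define the point $\pv_{\Vc}=(p_0,\ldots,p_{\Ssf-1})\in\FF^{\Ssf}$ by
\begin{align*}
\prod_{v\in\Vc\setminus\{k\}}(z-\alpha_v)=p_0-\sum_{s=1}^{\Ssf-1}p_sz^s.
\end{align*}
Then $\ell_j(\pv_{\Vc})$ is the value of this polynomial at $z=\alpha_j$, so it is zero exactly when $j\in\Vc\setminus\{k\}$. For a group $\Vc'\ni k$, it follows that $g_{\Vc'}(\pv_{\Vc})\neq0$ if and only if $\Vc\setminus\{k\}\subseteq\Vc'$, i.e., if and only if $\Vc'=\Vc$. The $\Nsf$ products are thus linearly independent in a space of dimension $\Nsf$.
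\hfill$\square$

\section{Proof of Lemma~\ref{lem:inj}}
\label{app:inj}
We reduce the claim to the following statement in two variables, which is proved in Appendix~\ref{app:biv}.

\begin{lem}
\label{lem:biv}
Let $m\in[\Usf]$, and let $F\in\FF[a,t]$ be nonzero with $\deg_aF<m$ and $\deg_tF<\Usf$. Then fewer than $\Usf$ nonzero elements $\alpha\in\FF$ satisfy $F(\alpha,\gamma^i\alpha)=0$ for all $i\in[0:m-1]$.
\end{lem}

Let $f\in\Wc$ be nonzero. View it as a polynomial in $x_2,\ldots,x_{\Ssf-1}$ with coefficients in $\FF[x_0,x_1,t]$, and choose a monomial $\lambda$ of least degree whose coefficient $h(x_0,x_1,t)$ is nonzero. (If $\Ssf=2$, then $\lambda=1$ and $h=f$.) This coefficient is a form of degree $e=\Ksf-\Ssf-\deg\lambda$ in $(x_0,x_1)$, and $\deg_{x_0}h<\Usf$. Hence $F(a,t)=h(a,1,t)$ is nonzero, with $\deg_tF<\Usf$ and
\begin{align*}
\deg_aF<m:=\min\{e+1,\Usf\}.
\end{align*}

Substitute $x_0=\alpha_jx_1+\sum_{s\geq2}\alpha_j^sx_s$ in $f$. Every use of a summand with $s\geq2$ raises the degree in $x_2,\ldots,x_{\Ssf-1}$. By the minimality of $\deg\lambda$, the coefficient of $\lambda$ in $f|_j$ is therefore $h(\alpha_jx_1,x_1,t)=x_1^eF(\alpha_j,t)$. In other words, $f_{j,\mu}(t)=F(\alpha_j,t)$ for $\mu=x_1^e\lambda$.

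Each $i\in[0:m-1]$ satisfies $i\leq e$ and $i<\Usf$, so $F(\alpha_j,\gamma^i\alpha_j)$ is an entry of $\phi_j(f)$. By Lemma~\ref{lem:biv}, $\phi_j(f)=0$ holds for fewer than $\Usf$ users $j$.
\hfill$\square$

\section{Proof of Lemma~\ref{lem:biv}}
\label{app:biv}
We construct a nonzero linear combination of the polynomials $F(a,\gamma^ia)$ whose exponents lie among $\Usf$ consecutive integers. Write $F=\sum_{r=0}^{m-1}\sum_{c=0}^{\Usf-1}F_{r,c}\,a^rt^c$, and choose $F_{r_0,c_0}\neq0$ with $n=r_0+c_0$ as small as possible. Let
\begin{align*}
\Cc=\{(n-d)\bmod\Usf:\ d\in[0:m-1]\}\subseteq[0:\Usf-1].
\end{align*}
This set has $m$ elements, one of which is $c_0=n-r_0$. Put
\begin{align*}
b(z)=\prod_{c\in\Cc\setminus\{c_0\}}(z-\gamma^c)=\sum_{i=0}^{m-1}b_iz^i.
\end{align*}
Since $1,\gamma,\ldots,\gamma^{\Usf-1}$ are distinct, $b(\gamma^{c_0})\neq0$. Consider
\begin{align}
G(a)=\sum_{i=0}^{m-1}b_i\,F(a,\gamma^ia)=\sum_{r,c}F_{r,c}\,b(\gamma^c)\,a^{r+c}, \label{eq:G}
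\end{align}
and examine the terms of the last sum.
\begin{itemize}
\item If $r+c<n$, then $F_{r,c}=0$.
\item If $r+c=n$, then $c=n-r\in\Cc$. Only the term $(r_0,c_0)$ remains, and it is nonzero.
\item If $r+c\geq n+\Usf$, then $d=n+\Usf-c$ satisfies $0<d\leq r<m$, so $c\in\Cc$. Also $c\geq n+\Usf-r>n\geq c_0$, because $r<m\leq\Usf$. Hence $b(\gamma^c)=0$.
\end{itemize}
Thus $G(a)/a^n$ is a nonzero polynomial of degree less than $\Usf$. By~\eqref{eq:G}, every nonzero $\alpha$ with the property in the lemma is one of its roots, so there are fewer than $\Usf$ of them.
\hfill$\square$

\end{document}
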